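# Every simple planar (2,0)-sparse graph is a contact graph of circular arcs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *CCA-representation* of a graph represents the vertices by interior-disjoint circular arcs, and each edge by an endpoint of one arc touching the interior of another. A graph is *(2,0)-sparse* if every subgraph on s vertices has at most 2s edges. Planarity and (2,0)-sparsity are necessary for a CCA-representation. Hliněný [4] showed that they suffice if arbitrary curves are allowed.

Alam, Eppstein, Kaufmann, Kobourov, Pupyrev, Schulz and Ueckerdt [1] gave CCA-representations for three classes of plane graphs: (2,2)-sparse graphs, co-Laman graphs, and graphs of maximum degree 4. They also found a plane (2,0)-tight multigraph with no representation. They asked whether every *simple* planar (2,0)-sparse graph has one, if the embedding may be changed. Cruickshank, Kitson, Power and Shakir [2] later represented (2,2)-tight graphs on the flat torus. To my knowledge, the planar question has remained open even for (2,1)-sparse graphs.

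We answer it affirmatively, without changing the embedding.

**Theorem 1.** A simple graph has a CCA-representation if and only if it is planar and (2,0)-sparse. Moreover, one may prescribe the plane embedding and any orientation with out-degrees at most 2, where u→v means that the arc u ends on the arc v. All contacts can be made transversal.

In particular, simple contact graphs of circular arcs can be recognized in polynomial time. By the multigraph example of [1], simplicity cannot be dropped from the embedded statement.

A *contact system* is a finite family of simple non-closed curves on the sphere such that no three share a point and any two share at most one. A shared point must be an end of one curve and an interior point of the other. If u→v, the contact is a *foot* of u and an *event* on one side of v. A *slide* moves an event along its curve past events on the opposite side. Two systems are *equivalent* if they differ by slides and an orientation-preserving homeomorphism.

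**Theorem 2.** Every contact system is equivalent to a system of circular arcs with transversal contacts.

*Proof of Theorem 1 from Theorem 2.* A graph is (2,0)-sparse exactly when it has an orientation with out-degrees at most 2 [3]. As in [4], replace each vertex by a curve along its outgoing edges, and separate the incoming contacts slightly. Equivalence preserves the embedded directed contact graph, and a Möbius map restores the outer face. ∎

The proof of Theorem 2 is self-contained. We prove a stronger statement by induction, in which some curves must be rays with prescribed directions. Sections 3–5 treat the case where some curve ends on a ray. Sections 6–7 treat the remaining case.

## 2. Tangles

Suppose a Jordan curve running along a system turns at a contact u→v. The side containing the unused part of v is the *back* of this corner. The other side is its *front*.

A *tangle* is defined like a contact system, except that one or more curves, the *legs*, have exactly one end at a special point p. This point does not count as a contact. We require that the union is connected and that only legs may have free ends.

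Each leg a has a *direction* θₐ modulo 2π. The directions respect the cyclic order of the legs, and no two are equal or opposite. Thus a region with a corner at p has an *angle* there. A *gap* is a corner between consecutive legs. The two sides of a leg are called + and −, according to whether directions increase or decrease there. The events on each side of a leg are ordered starting from p.

A *realization* is an equivalent drawing by circular arcs or straight pieces, with transversal contacts, in which p=∞ and each leg is a ray in its given direction.

Two touching legs form a Jordan curve through p. The tangle is *admissible* if the front of every such contact has angle less than π. Two touching rays have this property, so realizable tangles are admissible.

**Theorem 3.** Every admissible tangle is realizable.

To deduce Theorem 2, let each free end land on a new small system without free ends, such as that of an Eulerian orientation of the octahedron. Connect the components by extra curves and add one leg. Realize this tangle and delete the additions.

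We prove Theorem 3 by induction on the *size* (number of non-legs, number of legs), ordered lexicographically. Whenever we discuss a tangle T, we assume that T is admissible and that all smaller admissible tangles are realizable. A single leg with no contacts is trivial. New directions are always chosen generically.

### Schemes

After slides, choose disjoint discs avoiding p, each with a boundary that crosses every curve at most once. Contract the discs to points, called *hubs*. A *scheme* is a drawing of the result which meets the requirements of a realization, and in which the directions of the arcs leaving each hub are distinct and non-opposite.

The content of a disc, with these directions, is a tangle, called a *cluster*. A scheme is a *reduction* if all its clusters are admissible and smaller than T.

**Lemma 4 (gluing).** If all clusters of a scheme are realizable, then T has realizations arbitrarily close to the scheme. In particular, a tangle with a reduction is realizable.

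*Proof.* At each hub z, place the copy z+λX of a realization X of its cluster. For each arc ending at z, choose a point q on the corresponding ray of X. Perturb the arc's circle by O(λ) so that it passes through z+λq. An arc receives at most two such conditions. A leg receives at most one, and is merely translated.

Let λ→0. After magnification by 1/λ at z, the perturbed circles converge to the lines carrying the rays of X. At intermediate distances from z, the arcs lie in disjoint narrow sectors. Elsewhere they converge to the scheme. All contacts are transversal, so slightly lengthening or shortening the arcs restores them. No other intersections appear. ∎

We may also glue at only some of the hubs, and obtain another scheme.

**Lemma 5 (rays).** Let Γ be a closed curve r=ρ(φ) in polar coordinates, with |(log ρ)′|<tan η. Consider rays starting on Γ at angles φ₁<…<φₖ<φ₁+2π, with directions θ₁<…<θₖ<θ₁+2π. If |θᵢ−φᵢ|≤π/2−η for all i, then the rays stay outside Γ and are pairwise disjoint.

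*Proof.* Along a ray, dφ/d(log r)=tan(θ−φ), which is at most cot η in absolute value. Hence each ray stays outside Γ, and any two rays have the correct angular order at the first radius where both are present. At a first meeting, the ray with smaller polar angle would need a direction at least as large as that of the other. This is false. ∎

## 3. Basic reductions

**Deletion.** Suppose a leg g has no events and ends on a leg a, and the front of this contact is empty. Put one hub at 0, and draw the other legs as rays from it. Draw g from a point of a. The cluster is T−g, so this is a reduction.

**Birth.** Suppose the first event on one side of a leg a is a foot of a non-leg b. Put one hub at 0, and draw all legs as rays from it. Choose a direction β in the gap on that side of a, less than π from θₐ. Draw b as an arc that leaves 0 in direction β and ends on a. It stays between the directions β and θₐ.

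In the cluster, b is a leg with direction β. So we have a reduction whenever the cluster is admissible. The birth is *small* if β is taken arbitrarily close to θₐ.

**Division.** A *division* is a Jordan curve through p that meets no leg elsewhere and crosses each other curve at most once. The crossed curves form the *bundle*. We require that the bundle is nonempty or that both sides contain legs. Collapsing the Jordan curve then gives two smaller tangles T₁ and T₂, in which the directions of the bundle are still to be chosen.

The division leaves p through two gaps, possibly equal. Choose two directions in these gaps, the *seams*. They split the circle of directions into intervals J₁ and J₂, one for each side.

The division is *narrow* if, whenever two bundle curves touch, the front in Tᵢ contains neither seam. A contact between a leg of T and a bundle curve has exactly one seam in its front. We say that the contact *faces* this seam.

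**Lemma 6.** Given a narrow division, choose ψᵢ∈Jᵢ such that either

1. ψ₁ and ψ₂ are opposite (the *straight* case), or
2. ψ₁, ψ₂, all leg directions and exactly one seam lie in an interval shorter than π.

Suppose that, for each contact between a leg and the bundle, the pair {ψ₁,ψ₂} does not separate the leg's direction from the seam that the contact faces. Then T has a reduction with clusters T₁ and T₂.

*Proof.* By symmetry, take ψ₁=3π/2−γ/2 and ψ₂=3π/2+γ/2, with 0<γ≤π. Put a hub z₁ to the left of a hub z₂ on a horizontal line. Join them by the arc κ, on or above this line, whose tangent continues beyond zᵢ in direction ψᵢ.

The directions θ′ of the legs on side 1 and θ″ of the legs on side 2 have lifts with

ψ₁−π<θ′<ψ₂,  ψ₁<θ″<ψ₂+π,  θ′<θ″<θ′+2π.

So the corresponding rays from z₁ and z₂ miss κ and each other. Draw the bundle as a very thin family of arcs from z₁ to z₂ around κ.

At zᵢ, the bundle directions are close to ψᵢ+π. Contacts within the bundle are admissible by narrowness. Contacts between legs of T keep their angles. For the remaining contacts, the hypothesis says exactly that the front has angle less than π. ∎

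If T−p is disconnected, there is a division with empty bundle. Lemma 6 applies with the midpoints of J₁ and J₂. We call this reduction a *split*.

### Domes

A *dome* is a region bounded by two legs and one non-leg, which is the front of both its finite corners and has angle greater than π at p. It is *ready* if the following hold.

- Its two legs have no events inside it.
- After everything inside it is deleted, a birth or Lemma 6 gives a reduction in which the dome has this shape, up to similarity. It is bounded by the outer side of an arc {e^{iφ}: φ₀≤φ≤φ₁} and by rays from the two ends, with directions θ₀<θ₁ satisfying |θⱼ−φⱼ|<π/2.

We will use the following **arch rule**. Suppose a seam of a narrow division lies in an empty dome. Suppose the dome's two finite corners are contacts with a bundle curve, one on each side of the division, and all other leg–bundle contacts face the other seam. Then case 2 of Lemma 6 applies, with ψ₁ and ψ₂ just outside the dome. It gives the dome the required shape.

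Call a narrow division *clean* if no leg of T touches the bundle on side 1, and every leg touching it on side 2 has no events.

**Lemma 7.** If T has a clean division, then T has a straight reduction, or a ready dome within side 2.

*Proof.* Let J₂=(s,s′). Suppose a leg e ends on a bundle curve f on side 2. Slide the events on the opposite side of f beyond this contact. Then shrink side 2 to the back of the contact, crossing f just beyond it. The division stays narrow. Repeat until no leg touches the bundle on side 2.

Now the legs touching the bundle form at most two groups on side 1. One group ends on the bundle curve nearest s, faces s, and includes the leg next to s. The other does the same at s′. Move each seam very close to its group, if the group is nonempty.

Let u≤s be the smallest direction in the first group, and v≥s′ the largest in the second. For an empty group, put u=s or v=s′. Then v−u<2π. If both groups span less than π, we can choose

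ψ₂ ∈ (s,s′) ∩ (v−π,u+π),  ψ₁=ψ₂−π,

and Lemma 6 applies.

Otherwise the extreme legs of one group bound a dome with their bundle curve. This dome lies in the original side 2. Empty it and move the adjacent seam into it. The arch rule shows that it is ready. ∎

## 4. Walls and pockets

Let Ω be a disc-shaped region bounded by curves of a tangle or system. Fix a path or closed walk in its boundary, the *wall*. Also fix a *base point* in the closure of Ω, lying on no non-leg inside Ω.

A non-leg in Ω is *attached* if it ends on the wall. It is a *bridge* if both its ends do. A bridge cuts off a region away from the base point. So do two touching attached curves that are not bridges. They form an *ear* if this region is the back of their contact.

The region cut off by a bridge or an ear is a *pocket*, and the bridge or ear is its *lid*. To *absorb* a pocket is to replace its part of the wall by the lid. We only absorb inclusion-minimal pockets.

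Call a sequence of consecutive directions *barely reflex* if it spans more than π, but every proper consecutive subsequence spans less than π.

**Lemma 8.** Consider a minimal pocket whose wall has been drawn. Join a point z to the feet inside the pocket by non-crossing arcs, transversal to the wall, whose directions at z lie in an open half-plane H. Draw the lid through z without crossings, as follows.

- A bridge is one arc, tangent to ∂H at z.
- An ear is two arcs ending at z, just outside H, so that the directions at z are barely reflex.

Then the lid and the contents of the pocket can be drawn arbitrarily close to these arcs.

*Proof.* By minimality, there is no further bridge or ear in the pocket. For an ear, slide the lid's events on the pocket side towards its contact, and regard z as a hub. The front of the ear's contact is the outer gap. Every other contact between two legs of this cluster has as its front a proper subinterval of the directions. So the cluster is admissible. It is smaller, and Lemma 4 applies.

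For a bridge t, regard one half of t as a leg at z, carrying all the events on its pocket side. Give it a free end. Add a leg h that ends on t after all these events, with direction in H and almost opposite to that of t. This tangle is admissible and smaller. In a realization, all other curves lie in the convex sector between t and h. Delete h, extend t to a full line, and glue as in Lemma 4, translating the bridge slightly. ∎

*Marks* are finitely many points of the wall, other than contacts, where further curves may later end. The wall is *drawn along* a piecewise smooth curve Γ if the part already drawn lies on one side of Γ, and the marks lie on Γ, facing the other side.

The wall *fits* an arc or polygon Γ₀ if the following holds for any marks and any distinct positions for them on Γ₀ in the correct order. The wall can be drawn along curves tending to Γ₀, in position and tangent direction, with the marks tending to those positions. For a polygon, consecutive parts of the wall (possibly empty) are assigned to the sides, and each mark is placed in the interior of its side.

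**Lemma 9.**

(a) Suppose the wall is drawn along the graph of an ε-Lipschitz function, with ε small and with all feet among the marks. Absorb a minimal pocket lying over a bounded interval. Then the new wall, with any marks on the lid, can be drawn along an O(ε)-Lipschitz graph.

(b) If the wall fits a segment or circular arc, it still does after a minimal pocket is absorbed.

*Proof.* Let the interval between the lid's feet have length L. Put z at height 2εL above the graph, over the midpoint. The segments from z to the feet have absolute slope at least 3ε, so they lie above the graph.

Draw a bridge as the arc through z and its two feet. Draw an ear as two arcs that bulge upward and leave z very slightly above the horizontal. Lemma 8 applies, and the lid has slope O(ε). The glued cluster is arbitrarily small, so the new graph can pass over it. This proves (a).

For (b), make the arc straight by a Möbius map. Fix the positions of all marks and feet first. Choose the abscissa of z consistently with them, and let its height tend to 0, drawing the old wall much flatter still. ∎

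Let Δ_λ be the triangle with vertices (0,0), (2,0), (1,λ). A Möbius map sends a lens of angle arctan λ to the wedge at the first vertex of Δ_λ. So a wall fitting that lens fits Δ_λ after a Möbius map, with nothing assigned to the third side.

**Lemma 10.** Suppose the wall fits a convex polygon Q, with Ω inside. Absorb a minimal pocket whose lid has feet u and v.

(a) If u and v are on different sides, then for any positions of u and v, the new wall fits the part of Q remaining after the cut along uv.

(b) If they are on one side and the pocket borders the segment uv, the new wall fits Q.

(c) If they are on one side and the pocket borders the rest of ∂Q, the new wall fits Δ_λ for all small λ, after a Möbius map.

*Proof.* For (a), put z on uv and join it to the feet by segments. Draw the lid along uv, bending the two arcs of an ear slightly. Lemma 8 applies. Part (b) is Lemma 9(b).

For (c), join the midpoint z of uv to the feet on other sides by segments. Join it to the feet on the same side by nested arcs bulging slightly into Q. Now move z slightly into Q. Draw an ear as the segments uz and zv, or a bridge as the arc through u, z, v. Lemma 8 applies and leaves a thin triangle or lens. ∎

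**Corollary 11.** If the wall is the whole boundary of Ω and fits a convex polygon, then all contents of Ω can be drawn.

*Proof.* Use a vertex as base point, so that case (c) does not occur. Absorb pockets until none is left. If anything remains, join its feet by segments to a hub inside the polygon, close to that vertex. The front of any contact between attached curves then subtends less than π at the hub. So the cluster is admissible. ∎

## 5. Tangles with an event on a leg

**Lemma 12.** Suppose T−p is connected and a leg a* has an event. Then one of the following holds.

- T has a reduction that is a deletion, a small birth, a *cut* or a *pinwheel*. The last two are defined in the proof.
- T has a ready dome, and a* is not inside it (though it may bound it).

*Proof.* We search through states (a,σ), where the leg a has an event on side σ, starting at a*. Let x be the first event on that side, and let b be the curve ending there. Inequalities between directions are written for σ=+.

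*Case 1: b is a leg.* Let R be the front of x. If b has an event in R, *enter* R and go to (b,−σ). Otherwise R is empty, since T−p is connected. If b has no events at all, we have a deletion. Otherwise put z=x and *advance* to (b,σ).

*Case 2: b is not a leg.* For each other leg c touching b, the curves a, b, c bound a region R_c that is the front of x. Call c *inner* if R_c is also the front of the contact of b and c, and *outer* otherwise. Going around p from a in direction σ, the inner legs come before the outer ones.

A small birth is a reduction if R_c has angle less than π for all inner c and greater than π for all outer c. This leaves two possibilities.

*Case 2a: R_c has angle greater than π for the last inner leg c.* Then R_c is a dome in which a has no event. If c has an event in it, enter it and go to (c,−σ).

Otherwise the dome is ready, and we stop. Indeed, after emptying it, use the birth with β slightly greater than θ_c−π. The contact with c and all outer contacts are then admissible, and the dome has the required shape.

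*Case 2b: R=R_c has angle less than π for the first outer leg c.* Let z be the contact of b and c. If c has an event on side σ before z, advance to (c,σ).

Otherwise, after sliding events along b, there is a division with bundle {b} whose side 2 consists of c and the contents of R. The contact x and the inner contacts face the seam next to a. The outer contacts face the other seam.

Let c′ be the last outer leg. If the angle from c to c′ is less than π, apply the straight case of Lemma 6 with ψ₂ just before θ_c. This reduction is the *cut*.

If not, then c, b, c′ bound a dome in which c has no event. If c′ has an event in it, enter it and go to (c′,−σ). Otherwise it is ready by the arch rule, and we stop.

*Runs.* Consider a run of advances through distinct states (a₀,σ),…,(aᵢ,σ), with associated xⱼ, bⱼ, zⱼ, Rⱼ. By induction, bⱼ lies outside R₀,…,Rⱼ₋₁. Indeed, aⱼ is inside none of them, and xⱼ is on side σ of aⱼ before zⱼ₋₁.

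Suppose step i finds a dome, or enters a front. Call this region Ω′. For 0<j<i, the finite end of aⱼ and its whole side −σ lie in the closure of Rⱼ₋₁. Hence aⱼ does not bound Ω′ on side −σ. Nor does it bound Ω′ on side σ, because of its earlier event xⱼ.

The path xᵢ, zᵢ₋₁, xᵢ₋₁, …, x₀ along the curves of the run therefore stays outside Ω′. In particular, a₀ is not inside Ω′.

If the run began by entering a region Ω, all its contacts lie inside Ω. Thus Ω′ cannot be bounded by a₀ on the side away from Ω. As a₀ is not inside Ω′, it follows that Ω′ is properly contained in Ω.

So there are only finitely many entries, and a* is inside none of the regions found. If the search does not stop, some run repeats a state.

*Pinwheel.* Index the repeating states cyclically. The parts of bⱼ from xⱼ to zⱼ and of aⱼ₊₁ from zⱼ to xⱼ₊₁ form a Jordan curve. The side containing p is tiled by the regions Rⱼ, each of angle less than π. The other side is the front of every corner.

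Choose a convex polygon with vertices xⱼ whose side xⱼxⱼ₊₁ has the direction of aⱼ₊₁. It exists because consecutive directions differ by less than π. Put zⱼ on this side, and draw aⱼ₊₁ as the ray from zⱼ through xⱼ₊₁. Then Rⱼ is the exterior sector at xⱼ. In Case 1 it is empty.

In Case 2b, contract the contents of Rⱼ to a hub at zⱼ, and draw its legs as rays from there. Draw bⱼ from xⱼ to zⱼ, bulging very slightly into the polygon. Its contact with aⱼ₊₁ has a front of angle slightly less than π. Its other contacts with legs in Rⱼ are inner, and are admissible too.

Finally, fill the polygon by Corollary 11. This reduction is the *pinwheel*. ∎

**Lemma 13.** A tangle with a ready dome has a reduction.

*Proof.* We may assume that there is no split and no reduction from Lemma 7 or Lemma 12. Let S be an inclusion-minimal ready dome, and let b be its non-leg.

We first claim that a leg e inside S with an event touches neither b nor any curve with a directed path to b. Run the search of Lemma 12 from e. Since the boundary legs of S have no events in S, the search meets only curves inside S. It finds a ready dome S′.

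By minimality, S′ is not contained in S. Hence its closed complement, apart from p, lies inside S. This complement contains e and every curve touching e, and no directed path leaves it. The claim follows.

Now take the part of b bounding S as the wall, with base point p. Absorb pockets until none is left. By the claim, the legs inside S that touch the wall or an attached curve have no events.

Suppose an attached curve remains. Choose two consecutive legs meeting the wall, counting the boundary legs, with an attached curve between them. Go from p alongside the first leg, then alongside the wall, and return alongside the second leg. This is a clean division with side 2 in S. Lemma 7 then contradicts our choice of S.

So no attached curve remains. As T−p is connected, S contains only the absorbed pockets and legs ending on the wall. Start with the reduction witnessing that S is ready. By Lemma 9(b), the final wall fits the arc of b. Place the feet of the legs by linear interpolation between (θ₀,φ₀) and (θ₁,φ₁). Their rays are disjoint by Lemma 5.

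We call this reduction a *filled dome*. In it we keep the hubs of the ears, and glue those of the bridges. ∎

Thus every admissible tangle with an event on a leg has a reduction. From now on, "reduction" means one of the kinds constructed above.

## 6. Good systems

It remains to treat tangles T in which T−p is connected and no leg has an event. The non-legs then form a connected contact system K without free ends, the *body* of T. The legs end on the boundary of one face F of K.

A *block* is a connected subsystem D of K such that no curve of D ends outside D, and F and all other curves of K lie in one face of D. We regard the boundary of that face as a wall, with base point in F.

- D is *round* if, for any marks and any ε>0, it can be drawn with circular arcs so that its wall is drawn along an ε-Lipschitz graph, with D below it.
- D is *polygonal* if there is a convex polygon P without vertical sides that has the following property. For all small λ>0, the wall fits every convex polygon with the same side directions as the image of P under (x,y)↦(x,λy), with D drawn outside.

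Call D *good* if it is round or polygonal.

We need two facts about an ε-Lipschitz graph through 0.

- The map z↦−1/z sends it to an O(ε)-Lipschitz graph.
- The map z↦(z+i)/(z−i) sends it to a curve r=ρ(φ) with |(log ρ)′|=O(ε).

Both follow by differentiating, since z² and z²+1 have argument O(ε) where |Im z|≤ε|Re z|. By the first fact, any point of the graph may be moved to ∞.

**Lemma 14.** Absorbing a minimal pocket into a good block gives a good block.

*Proof.* For a round block, move ∞ away from the pocket and use Lemma 9(a).

For a polygonal block, use Lemma 10. In case (a), cut P along a non-vertical segment. Any polygon with the side directions of the squeezed remaining part extends to one with the side directions of the squeezed P: attach a scaled copy of the squeezed part that was cut off. Cases (b) and (c) are immediate. ∎

**Lemma 15.** If K is good, then T is realizable.

*Proof.* Mark the feet of the legs. Let their directions be θ₁,…,θₖ.

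*Suppose K is round.* Choose η<π/4 so small that the intervals [θᵢ−η,θᵢ+η] are disjoint on the circle. We claim that any points w₁,…,wₖ of the unit circle, in the same cyclic order, can be moved by a Möbius automorphism to angles within π/2−η of θ₁,…,θₖ.

Take a continuous monotone circle map h of degree one that equals wᵢ on the i-th interval and is strictly increasing elsewhere. The four points h(t+jπ/2), for j=0,1,2,3, are distinct. Their cross-ratio X(t), normalized to lie in (0,1), satisfies X(t+π/2)=1−X(t). So X(t)=1/2 for some t.

For this t, there is a Möbius automorphism M such that M∘h fixes the four angles t+jπ/2. By monotonicity, M∘h moves no angle by more than π/2. Applying this at both ends of each interval proves the claim.

Now draw K along an ε-Lipschitz graph, with ε much smaller than η. Apply the claim to the abscissae of the marks. The resulting map from the real line to the circle consists of z↦(z−x₀)/r with r>0, then z↦(z+i)/(z−i), then a rotation. Replace x₀ by the point of the graph above it. This changes the angles of the marks by O(ε). Lemma 5 now supplies the legs.

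*Suppose K is polygonal.* The marks on the upper and lower chains of P form two groups of consecutive directions. One group, say the upper, is empty or spans less than π. Rotate the directions so that this group is centered on the upward vertical. If it is empty, put the vertical in the corresponding gap.

Place p at i. Draw the lower legs as geodesics of the hyperbolic upper half-plane, from i to the real axis, with the given angles at i. Draw the upper legs as segments to a horizontal line above all these geodesics. These legs do not cross.

The breakpoints of a convex chain with given slopes can have any prescribed increasing abscissae. So, as λ→0, there are permitted polygons whose two chains converge to the two horizontal lines, with each foot on its assigned side. Draw K close to one of these polygons, and send p to ∞. A rotation gives the required directions. ∎

## 7. Tangles with no event on a leg

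The following proposition, which we include in the induction, completes the proof.

**Proposition 16.** If T−p is connected and no leg has an event, then T has a reduction or its body K is good.

*Proof.* Suppose neither holds. By Lemmas 7 and 13, T has no clean division.

### Step 1. No good block borders F

Otherwise, absorb pockets until none is left. By Lemma 14 the resulting block D is good, so D≠K and some curve is attached.

As in Lemma 13, go alongside the wall between two consecutive legs that end on D. If no leg ends on D, reach D through F and go once around it. Either way we obtain a clean division, a contradiction.

### Step 2. Dipoles

A *dipole* is a Jordan curve that crosses at least one curve of K, and each at most once, together with directions θ for the crossed curves. We require that its two sides give admissible tangles B and A, with directions θ and π−θ respectively. Both are smaller than T, so both are realizable. An orientation-preserving linear map of the directions preserves admissibility, so it gives another dipole.

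*If B has a reduction, then the boundary of each cluster, with the cluster's directions, is again a dipole.* To see this, send that cluster's hub to ∞. Glue in A and all other clusters by Lemma 4. This realizes the complement of the cluster, which is therefore admissible.

### Step 3. A dipole has at most one gap in F, and such a gap is less than π

Suppose a dipole has several gaps in F. Then a path in F joins two of them within one side, cutting that side into two discs. The legs of one disc span less than π. Its boundary is a dipole that crosses fewer curves and has a gap greater than π in F.

It therefore suffices to exclude *wide* dipoles: those with exactly one gap in F, this gap being greater than π. Choose a wide dipole with B as small as possible. Mark the feet of the legs of T. By shifting the dipole, we may assume that every mark on a leg of B comes after an event on the same side.

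If no leg of B carries a mark, reroute the dipole through p. This is a clean division with B on side 1. It is narrow because no front of angle less than π can contain the wide gap.

So some leg a of B has a mark after an event. If B has a split, the part containing the wide gap gives a smaller wide dipole. Otherwise apply Lemma 12 to a.

- A ready dome would contain the wide gap, and hence all of F in B. But a is not inside the dome, and if it bounds the dome it has no event there. So the mark cannot border the dome.
- A pinwheel has no gap greater than π.
- In a deletion, a small birth or a cut, the cluster (T₁ in the case of a cut) has a gap greater than π in F. Its gaps come from distinct gaps of B, except for the new gap created by a birth. If that gap also lies in F, cut the cluster along F and keep either part. We obtain a smaller wide dipole.

Each case is a contradiction.

### Step 4. Some dipole has a gap in F

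Fix a curve u bordering F. We first construct a Jordan curve crossing curves of K, in one of two ways.

(i) Suppose some polygonal block is reachable from u by a directed path. Take a maximal one, D. It is not K, and it has no pockets by Lemma 14. Go around D, crossing the attached curves. Every contact between two of them has F in its back.

(ii) Otherwise, take a sink strong component of the contact digraph that is reachable from u. Choose in it a directed cycle v₁→…→vₘ→v₁ whose side away from F is minimal. Then m≥3. No out-edge of a vⱼ enters that side, since strong connectivity would give a cycle with a smaller side.

After slides, go around this cycle, crossing the unused part of each vⱼ once. On the cycle's side, the only contacts among the crossed curves are between consecutive ones, and each front is a single gap.

In both cases, if the crossed curves have no contacts on the other side, nearly equally spaced directions give a dipole. Otherwise choose such a contact with minimal back. Go around this back together with the contact, and give the crossed curves barely reflex directions.

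The inside is admissible, as in Lemma 8. Outside, the only possible contacts between crossed curves are the consecutive ones from (ii). Their fronts are proper subintervals, because the two extreme curves cannot touch twice. So again we have a dipole.

If F is not at a gap of this dipole, it lies within one side B, and u has a directed path, possibly trivial, to a leg of B. In case (i), B is disjoint from D.

Some leg of B then has an event. This is clear if the path is nontrivial. If u itself is a leg, it holds because a side without events borders only the face of a gap. So B has a reduction.

If F lies within a cluster, the same path reaches a leg of that cluster, and we repeat the argument there. Eventually F is a face of a scheme. If it is incident with a hub, Step 2 gives the required dipole.

The only faces of our schemes that are incident with neither a hub nor the point at infinity lie in the polygon of a pinwheel, or in the pocket of a bridge in a filled dome. In these cases, delete the contents of that polygon or pocket from K. What remains is a block D′, reachable from u. It is polygonal, for the following reasons.

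- For a pinwheel, we may apply any orientation-preserving linear map to the directions. We may then choose any convex polygon with the resulting side directions.
- For a bridge, the construction of Lemma 9(b) allows any sufficiently small angle between the bridge and the wall. The wall beneath it may be arbitrarily flat, with any prescribed positions for its marks. So the wall of D′ fits Δ_λ for all small λ.

In both cases the rest of D′ is supplied by gluing. This contradicts the maximality of D in case (i), and the absence of such blocks in case (ii).

### Step 5. K is round

Fix any marks on the boundary of F and a small ε>0. Take the dipole from Step 4. Its gap in F is less than π. After a linear map, the interior of this gap contains the interval of directions C=[ε,π−ε].

Call a point of a drawing *exposed* if the closed cone of directions C at that point lies in F, meets the drawing only at its apex, and contains no tangent direction there. Gluing with sufficiently small λ keeps exposed marks exposed. This includes the marks of a cluster, provided its hub is exposed.

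**Claim.** Let B be a side of any dipole whose gap in F contains C in its interior. Then B has a realization in which all its marks are exposed.

We use induction on B. If B has no marks, any realization will do.

A mark on a leg with no earlier event on its side lies on a boundary ray of the gap. Such marks can be added last, far out on the ray. They are then exposed, because the gap is less than π. So assume that B has marks, but none of this kind.

Then B has a reduction. Otherwise, by Section 5 and Proposition 16 for the smaller tangle B, its body would be a good block bordering F, contrary to Step 1. By Steps 2 and 3, every hub has at most one gap in F, and that gap is less than π.

Suppose first that F is not inside a filled dome. Put all marks into the clusters. Each hub incident with F is exposed, as the following list shows.

- If F is a sector between two rays from one hub, this is immediate.
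- Next to a small birth, it holds once β is close enough to θₐ.
- Next to a deleted leg, in a sector of a pinwheel, or beneath the arc in case 2 of Lemma 6, F is a convex region of the scheme. Indeed, its corners are less than π and its curved side, if any, bulges outward. Being convex, it contains the cone C at every boundary point.
- At a seam of a straight reduction with nonempty bundle, F is convex in the limit where the bundle is a segment. So the hubs are exposed once the bundle is thin enough.

A seam of a split cannot lie in F, as B would then have two gaps in F. Now apply the claim to the clusters with marks, and glue.

Suppose instead that F is inside a filled dome. Then all marks can be placed on its final wall. Since C⊂(θ₀,θ₁), we have φ₀<π/2+ε and φ₁>π/2−ε. Choose φ*∈(φ₀,φ₁) with |φ*−π/2|<ε, and put all marks very near φ*.

Place the feet of the legs by interpolating linearly from (θ₀,φ₀) to (ε,φ*), and from (π−ε,φ*) to (θ₁,φ₁). By Lemma 5, the legs are disjoint and the marks are exposed. This proves the claim.

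Apply the claim to both sides A and B of our dipole. For A, take the cones at its marks together with one more cone far out in the gap. Their lower envelope is a (tan ε)-Lipschitz graph. It passes through the marks and lies above the drawing.

Put the origin on this graph, off the drawing, and apply z↦−1/z. The legs of A now meet at a hub at 0, with the directions of B. This hub and the marks of A are exposed, once ε is replaced by a suitable O(ε).

Glue in B. All marks of K are now exposed. So the lower envelope of their cones is an O(ε)-Lipschitz graph through the marks and above K. Thus K is round, a contradiction. ∎

By Section 5 and Proposition 16, every nontrivial admissible tangle has a reduction or a good body. It is realizable by Lemma 4 or Lemma 15, respectively. This proves Theorem 3, and hence Theorems 2 and 1.
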